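\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{questions}[theorem]{Questions}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\kx}{\Bbbk^\times}
\newcommand{\Kweyl}{K_{\mathrm{Weyl}}}
\newcommand{\can}{\mathsf{K}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fht}{fht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
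\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Minimal models for Poisson fields of two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider all nonzero Poisson brackets on $\Bbbk(x,y)$, where $\Bbbk$ is algebraically closed of characteristic zero. The resulting Poisson fields fall into four classes. Two classes have explicit normal forms, and the members of the other two have unique minimal models. We list all the fields that have a non-surjective Poisson endomorphism, which solves the Dixmier Problem of Goodearl and Zhang. We also describe automorphism groups. For the Weyl Poisson field we give generators and a decomposition as an amalgamated product. Finally, we prove one conjecture of Goodearl and Zhang and disprove another, by exhibiting a Poisson field with no proper Poisson subfield of transcendence degree two.
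\end{abstract}

\maketitle

\section*{Introduction}

Poisson fields are commutative counterparts of the skew fields of noncommutative birational geometry, and their classification is already difficult for a rational function field in two variables. Fix an algebraically closed field $\Bbbk$ of characteristic zero. Each nonzero $\bff\in\Bbbk(x,y)$ determines a Poisson bracket on $\Bbbk(x,y)$ with $\{x,y\}=\bff$. Following Goodearl and Zhang \cite{GZ}, we denote this Poisson field by $K\{\bff\}$ and call $\bff$ its \emph{flag}. The basic examples are
$$\Kweyl:=K\{1\}\qquad\text{and}\qquad K_q:=K\{qxy\}\quad(q\in\kx).$$
The \emph{flag height} $\fht(K)$ is the least degree of a polynomial $\bfg$ with $K\cong K\{\bfg\}$, or $\infty$ if there is no such polynomial. A Poisson field has the \emph{Dixmier property} if all its Poisson endomorphisms are bijective.

\begin{questions}[{\cite[Questions 0.1, 0.4, 0.8, 0.9]{GZ}}]
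\label{que:main}
\leavevmode
\begin{enumerate}
\item (Classification and Isomorphism Problems) What are the isomorphism classes of the fields $K\{\bff\}$?
\item (Dixmier Problem) Which of them have the Dixmier property?
\item (Automorphism Problem) What is $\Aut_{Poi}(K\{\bff\})$?
\end{enumerate}
\end{questions}

Goodearl and Zhang study these questions for four families of flags: monomials, the flags $p(x)xy$, and certain homogeneous polynomials and products $f(x)g(y)$. They leave the automorphism group of $\Kweyl$ open. Here we put no restriction on the flag. Our method is to apply the birational geometry of surfaces to the two-form
$$\omega=\omega_K:=\frac{dx\wedge dy}{\bff}.$$

\begin{definition}
\label{def:model}
A \emph{model} of $K=K\{\bff\}$ is a smooth projective surface $X$ with function field $K$. Write $\Div_X\omega=Z_X-P_X$, where $Z_X$ and $P_X$ are effective and have no common component.
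\begin{enumerate}
\item $X$ is \emph{zero-free} if $Z_X=0$.
\item $X$ is \emph{good} if $P_X$ has multiplicity at most $1$ at every point of $Z_X$.
\item $X$ is \emph{minimal} if it is good and $Z_X\cdot C>0$ for every $(-1)$-curve $C$.
\end{enumerate}
\end{definition}

For $h\in\Bbbk(x)^\times$, let $Q_h$ be the quadratic differential $(dx)^2/h$ on $\PP^1$.

\begin{theorem}[Classification and Isomorphism Problems]
\label{thm:class}
Every $K=K\{\bff\}$ has a minimal model $X$ and lies in exactly one of the following classes.
\begin{enumerate}
\item \emph{Cubic type.} $K$ is isomorphic to $\Kweyl$, to some $K_q$, or to some $K\{y^2-x^3-ax-b\}$ with $4a^3+27b^2\ne0$. The only repetitions in this list are $K_q\cong K_{-q}$.
\item \emph{Conic type.} $K\cong K\{y^2-h(x)\}$, where $Q_h$ has a zero on $\PP^1$. Two such fields are isomorphic if and only if their quadratic differentials lie in the same $PGL_2(\Bbbk)$-orbit.
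\item \emph{Elliptic type.} $X$ has a relatively minimal genus one fibration, $\Div_X\omega$ is supported on fibers, and $Z_X\ne0$.
\item \emph{General type.} $Z_X$ is nef and $Z_X^2>0$.
\end{enumerate}
In classes {\rm(3)} and {\rm(4)} the minimal model is unique, and Poisson isomorphisms are the same as biregular isomorphisms of the pairs $(X,\omega)$.
\end{theorem}

The Dixmier Problem has the following complete answer.

\begin{theorem}[Dixmier Problem]
\label{thm:dix}
The field $K\{\bff\}$ fails to have the Dixmier property if and only if it is isomorphic to one of the following:
\begin{enumerate}
\item $\Kweyl$, or $K_q$ with $q\in\kx$;
\item $K\{y^2-x^r\}$ with $r\ge5$;
\item $K\{H^l\}$, where $l\in\ZZ\setminus\{0,1\}$ and $H$ is one of the polynomials
\begin{equation}
\label{E0.4.1}\tag{E0.4.1}
\begin{aligned}
H_6&=y^2-x^3, &H_4&=y^2-x^4,\\
H_3&=xy(x+y),\quad &H_2&=x(x-1)(x-\lambda)y^2\quad(\lambda\ne0,1).
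\end{aligned}
\end{equation}
\end{enumerate}
\end{theorem}

The failure of the Dixmier property is shown in \cite[Proposition 4.12]{GZ} for the fields in (1), and for those in (2) with $r$ even, which appear there as $K\{x^{r/2}y\}$.

In the next theorem, the degree of a rational function is the degree of its numerator minus that of its denominator.

\begin{theorem}[Automorphism Problem]
\label{thm:aut}
Let $G=\Aut_{Poi}(K)$.
\begin{enumerate}
\item If $K=\Kweyl$, then $G$ is generated by $(x,y)\mapsto(y,-x)$ and the maps
$$(x,y)\mapsto\Bigl(\gamma(x),\ \frac{y}{\gamma'(x)}+r(x)\Bigr),\qquad \gamma\in PGL_2(\Bbbk),\ r\in\Bbbk(x).$$
Moreover $G=A*_{A\cap B}B$, where $A$ and $B$ are the subgroups preserving the total degree and the degree in $y$, respectively.
\item If $K=K\{y^2-x^3-ax-b\}$ with $4a^3+27b^2\ne0$, then $G$ consists of the Cremona transformations that restrict to a translation of the cubic $y^2=x^3+ax+b$.
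\item If $K=K\{y^2-h\}$ is of conic type, then $G\cong T_h\rtimes\Aut(\PP^1,Q_h)$, where $\Aut(\PP^1,Q_h)$ is finite and
$$T_h:=\bigl(\Bbbk(x)[z]/(z^2-h)\bigr)^\times/\,\Bbbk(x)^\times.$$
\item If $K$ is of elliptic type, then the Mordell--Weil group of the Jacobian fibration is a normal subgroup of finite index in $G$. It is finitely generated abelian of rank at most $8$.
\item If $K$ is of general type, then $G$ is finite.
\end{enumerate}
\end{theorem}

The remaining case $K_q$ was treated over $\CC$ by Blanc \cite[Theorem 1]{Bl}. Part (1) addresses \cite[Question 8.7(2)]{GZ}. It is a birational analog of the theorem of Jung and van der Kulk \cite{Ju,vdK}.

Our last group of results involves the subalgebra ${}^1\Gamma_0(K)$ introduced in \cite{HTWZ} and recalled in Section \ref{sec:val}.

\begin{theorem}
\label{thm:conj}
\leavevmode
\begin{enumerate}
\item ${}^1\Gamma_0(K\{\bff\})\ne\Bbbk$ if and only if $\fht(K\{\bff\})\ge4$.
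\item $K\{y^3-x^4+x\}$ has no proper Poisson subfield of transcendence degree $2$. It contains no Weyl, $q$-skew, or Sklyanin Poisson field.
\item There is a field $K\{\bff\}$ of infinite flag height that embeds in one of finite flag height.
\end{enumerate}
\end{theorem}

Part (1) proves \cite[Conjecture 3.6]{GZ}. Part (2) disproves \cite[Conjecture 0.11]{GZ} and answers \cite[Question 8.7(5)]{GZ}. Part (3) answers \cite[Question 0.7]{GZ}.

Apart from \cite{GZ}, the closest earlier work is that of Diller and Lin \cite{DL} on rational maps that preserve a two-form up to a scalar. They show that a zero-free model exists if the two dynamical degrees of the map differ, and they divide zero-free forms on rational surfaces into three kinds \cite[Theorem A and Proposition B]{DL}. The three kinds of field in Theorem \ref{thm:class}(1) are theirs, up to scalars. A description of the fields of flag height $3$, and the equality ${}^1\Gamma_0=\Bbbk$ for them, are also announced in \cite{GZ}. The Dixmier property has been established for other particular Poisson algebras and fields in \cite{HTWZ,HN}.

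Our construction of minimal models adapts the classical theory of log surfaces. For $\Kweyl$ we use the Noether--Fano method, together with the observation, central to \cite{Bl}, that base points must lie on poles of the form. The volume preserving Sarkisov program \cite{CK} is related, but it concerns log canonical pairs, whereas $dx\wedge dy$ has a triple pole. The tree of poles in Section \ref{sec:weyl} is a combinatorial version of part of the valuative tree at infinity of Favre and Jonsson \cite{FJ}.

In classes (3) and (4), Theorem \ref{thm:class} reduces the Isomorphism Problem to a biregular one and does not list normal forms. We solve the Embedding Problem \cite[Question 0.5]{GZ} between fields of conic type (Theorem \ref{thm:conic}), but not in general.

Section \ref{sec:models} constructs minimal models, and Section \ref{sec:val} relates them to Poisson valuations. Sections \ref{sec:cubic}--\ref{sec:general} take the four classes in turn and prove Theorems \ref{thm:class}, \ref{thm:dix} and \ref{thm:aut}(2)--(5). Section \ref{sec:weyl} proves Theorem \ref{thm:aut}(1), and Section \ref{sec:sub} contains the results on subfields.

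\subsection{Conventions}
The field $\Bbbk$ is algebraically closed of characteristic zero, flags are nonzero, and $K$ is a Poisson field of the form $K\{\bff\}$. By Castelnuovo's theorem, a Poisson subfield of $K$ of transcendence degree $2$ is again of this form. The canonical class of a surface $X$ is written $\can_X$, and subscripts are dropped when the model is clear. We use the standard theory of surfaces, as in \cite{BHPV}. Algebraic statements proved there over $\CC$ hold over $\Bbbk$ by the Lefschetz principle.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two-forms and models}
\label{sec:models}

\subsection{Orders of the two-form}
For all $u,v\in K$ we have
\begin{equation}
\label{E1.0.1}\tag{E1.0.1}
du\wedge dv=\{u,v\}\,\omega_K .
\end{equation}
Hence a $\Bbbk$-embedding $K'\to K$ is Poisson exactly when it carries $\omega_{K'}$ to $\omega_K$.

A \emph{divisor of $K$} is an irreducible curve $E$ on some model, identified with its valuation $\ord_E$. When we speak of the genus of $E$ or of differentials on $E$, we mean its normalization. A divisor of positive genus appears on every model. Put
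$$\delta(E):=\ord_E(\omega)+1,$$
and call $E$ a \emph{pole} if $\delta(E)\le0$. If $\delta(E)=0$, then $\omega$ has a nonzero residue $\Res_E\omega$, a rational differential on $E$. We will use the fact that a form $\frac{du}u\wedge\frac{dv}v$ has order at least $-1$ along every divisor.

The following formulas are well known; compare \cite[\S2]{DL}.

\begin{lemma}
\label{lem:orders}
\leavevmode
\begin{enumerate}
\item If $E$ is the exceptional curve of the blowup of $p\in X$, then
$$\delta(E)=2+\mult_pZ_X-\mult_pP_X.$$
Consequently, every divisor centered at a point outside $P_X$ has $\delta\ge2$.
\item Let $L'\subseteq L$ be a finite extension of function fields of surfaces, both equipped with a nonzero two-form $\omega$ defined over $L'$. Let $E$ be a divisor of $L$, write $\ord_E|_{L'}=e\ord_{E'}$, and let $\psi:E\to E'$ be the induced map. Then $\delta(E)=e\,\delta(E')$. If this number is $0$, then
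$$\Res_E\omega=e\,\psi^*\Res_{E'}\omega.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is the formula for the canonical divisor of a blowup.

(2) Choose uniformizers $t$, $t'$ at $E$, $E'$, and a unit $s\in L'$ that is nonconstant on $E'$. Write $\omega=g\,\frac{dt'}{t'}\wedge ds$, so that $\delta(E')=\ord_{E'}g$. Since $t'/t^e$ is a unit at $E$, we have $\frac{dt'}{t'}\wedge ds=c\,\frac{dt}t\wedge ds$ with $c\equiv e\pmod t$. Both assertions follow.
\end{proof}

In the situation of (2), every divisor $E'$ of $L'$ arises from some $E$, and the sum of $e\deg\psi$ over all $E$ above $E'$ is $[L:L']$.

\subsection{Minimal models}

\begin{lemma}
\label{lem:good}
\leavevmode
\begin{enumerate}
\item Let $X$ be good and let $\rho:W\to X$ be a birational morphism of models. Then $W$ is good, and $Z_W-\rho^*Z_X$ is effective and $\rho$-exceptional.
\item $K$ has a minimal model.
\item If $X$ is minimal, then $Z_X$ is nef.
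\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to treat the blowup of one point $p$, with exceptional curve $E$. If $p\notin P_X$, then $Z_W=\rho^*Z_X+E$ and $E$ misses $P_W$. If $p\in P_X\setminus Z_X$, then $Z_W=\rho^*Z_X$ misses $E$. If $p\in P_X\cap Z_X$, then $\mult_pP_X=1$. So $Z_W=\rho^*Z_X$, and $P_W$ is the strict transform of $P_X$, which is smooth near $E$. In each case $W$ is good.

(2) Start with a model on which $\Div\omega$ has simple normal crossings. Goodness fails exactly at the crossings of two curves with $\delta=\alpha\ge2$ and $\delta=-\beta\le-1$. Blowing up such a point creates a curve with $\delta=\alpha-\beta$. At most one of the two new crossings is bad, and for it the sum $\alpha+\beta$ is smaller. So we reach a good model $X$.

Let $C$ be a $(-1)$-curve on $X$ with $Z\cdot C\le0$. If $C\not\subseteq Z$, then $C$ misses $Z$. If $C\subseteq Z$, then $C\not\subseteq P$ and $P\cdot C=Z\cdot C+1\le1$. In both cases contracting $C$ gives a good model. After finitely many contractions the model is minimal.

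(3) Suppose $Z\cdot C<0$ for an irreducible curve $C$. Then $C\subseteq Z$, $C^2<0$, and $\can\cdot C=Z\cdot C-P\cdot C<0$. So $C$ is a $(-1)$-curve, contrary to minimality.
\end{proof}

\begin{proposition}
\label{pro:four}
Exactly one of the following holds for a minimal model $X$.
\begin{enumerate}
\item $Z=0$, and $X$ is $\PP^2$ or a Hirzebruch surface $\FF_n$.
\item There is a $\PP^1$-bundle $X\to\PP^1$ such that $Z$ is a nonzero sum of fibers.
\item There is a relatively minimal genus one fibration $X\to\PP^1$ such that $Z$ and $P$ are nonzero rational combinations of fibers.
\item $Z^2>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $Z=0$, then $X$ has no $(-1)$-curves and (1) holds. Since $Z$ is nef, it remains to treat the case $Z\ne0$, $Z^2=0$. Note that $P\ne0$, because $X$ is rational.

We claim that $h^0(2Z)\ge2$. Suppose first that $P\cdot Z>0$. Since $h^2(Z)=h^0(-P)=0$, the Riemann--Roch theorem gives $h^0(Z)\ge1+\frac12P\cdot Z>1$. Suppose next that $P\cdot Z=0$. Then $\chi(\can+Z)=1$ and $h^2(\can+Z)=h^0(-Z)=0$. Hence $2Z-P\sim\can+Z$ is linearly equivalent to an effective divisor $D$. The divisors $2Z$ and $P+D$ are distinct members of $|2Z|$, and the claim follows.

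Let $M$ be the moving part of $|2Z|$. As $Z$ and $M$ are nef,
$$0\le M^2\le 2Z\cdot M\le4Z^2=0.$$
So $|M|$ has no base points. It defines a fibration $X\to\PP^1$ with connected general fiber $\Phi$, and $Z\cdot\Phi=0$. By Zariski's lemma, $Z$ is a rational combination of fibers. Thus $Z\cdot C=0$ for each curve $C$ in a fiber, and by minimality no such $C$ is a $(-1)$-curve.

Now $\can\cdot\Phi=-P\cdot\Phi\le0$. If this number is negative, we have (2). Otherwise $\Phi$ has genus one and $P$ is contained in fibers. For each curve $C$ in a fiber we then have $\can\cdot C=0$, so $P\cdot C=0$. Zariski's lemma gives (3).
\end{proof}

We say that $K$ is of \emph{cubic}, \emph{conic}, \emph{elliptic} or \emph{general type} in these four cases. The next section shows that the type does not depend on $X$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Valuations and uniqueness of minimal models}
\label{sec:val}

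A discrete valuation $\nu:K^\times\to\ZZ$ that vanishes on $\kx$ is a \emph{$1$-valuation} if $\nu(\{u,v\})\ge\nu(u)+\nu(v)-1$ for all $u,v\in K^\times$. As in \cite{HTWZ,GZ}, ${}^1\Gamma_0(K)$ is the intersection of the valuation rings of all $1$-valuations. We abbreviate it to $\Gamma(K)$ and denote its fraction field by $\Lambda(K)$.

By Lemma \ref{lem:good}(1), the finite dimensional subspaces
$$R_m(K):=H^0(X,mZ_X)\subseteq K\qquad(m\ge0)$$
do not depend on the good model $X$. Put $\vol(K):=\lim_m 2\dim R_m(K)/m^2$. If $X$ is minimal, then $Z_X$ is nef, so $\vol(K)$ is the integer $Z_X^2$.

\begin{proposition}
\label{pro:gamma}
For every good model $X$,
$$\Gamma(K)=\{u\in K\mid \ord_Eu\ge0\text{ whenever }\delta(E)\le1\}=\calO(X\setminus Z_X).$$
In particular, $\Gamma(K)=\bigcup_mR_m(K)$.
\end{proposition}

\begin{proof}
By \eqref{E1.0.1}, $\ord_E(\{u,v\}/uv)\ge-\delta(E)$. So $\ord_E$ is a $1$-valuation when $\delta(E)\le1$, and each of the three rings is contained in the next. It remains to show that the center of a $1$-valuation $\nu$ on $X$ cannot lie in $Z$.

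Suppose that it does. If the center is a point $p$, choose local parameters $u,v$ at $p$ such that $P\le\Div(v)$ near $p$. This is possible because $X$ is good. If the center is a curve, take a general point $p$ on it and local parameters $u,v$ such that the curve is $u=0$. In both cases $\omega=g\,du\wedge dv/v$, where $g$ is regular at $p$, and both $g$ and $u$ vanish on the center. Then $\nu(\{u,v\}/uv)=-\nu(gu)\le-2$, a contradiction.
\end{proof}

Thus $\Lambda(K)=\Bbbk$ for cubic type and $\Lambda(K)=K$ for general type. For the other two types, $\Lambda(K)$ is the function field of the base of the fibration, and $K$ has genus $0$ or $1$ over it, respectively. So the type is an invariant of $K$.

\begin{proposition}
\label{pro:funct}
Let $\phi:K'\to K$ be a Poisson embedding. Then
$$\phi(R_m(K'))\subseteq R_m(K)\quad\text{and}\quad\vol(K)\ge[K:\phi(K')]\vol(K').$$
In particular $\phi(\Lambda(K'))\subseteq\Lambda(K)$, with equality if $K'=K$.
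\end{proposition}

\begin{proof}
Choose a minimal model $X'$ of $K'$ and a good model $W$ of $K$ such that $\phi$ is induced by a morphism $\psi:W\to X'$. Let $E$ be a curve on $W$, with $e$ and $E'$ as in Lemma \ref{lem:orders}(2). Applying Lemma \ref{lem:good}(1) to a model over $X'$ that contains $E'$, we get
$$\ord_E(\psi^*Z_{X'})\le e\max(\delta(E')-1,0)=\max(\delta(E)-e,0)\le\ord_E(Z_W).$$
So $Z_W\ge\psi^*Z_{X'}$, and the latter is nef with self-intersection $\deg\psi\cdot\vol(K')$. This gives both displayed statements. If $K'=K$, then $\phi$ is injective, hence bijective, on each $R_m(K)$.
\end{proof}

\begin{theorem}[Isomorphism Problem]
\label{thm:unique}
Let $K$ be of elliptic or general type. Then the birational map between any two minimal models $X$, $X'$ of $K$ is an isomorphism.
\end{theorem}

\begin{proof}
By symmetry it suffices to show that $X\dashrightarrow X'$ is a morphism. Suppose not, and let $\rho:W\to X$, $\rho':W\to X'$ be a resolution with the fewest blowups. The last exceptional curve $E$ of $\rho$ is a $(-1)$-curve whose image $C=\rho'(E)$ is a curve.

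By Lemma \ref{lem:good}, both $\rho^*Z_X$ and $\rho'^*Z_{X'}$ are the nef part of the Zariski decomposition of $Z_W$. They are therefore equal, and $Z_{X'}\cdot C=\rho^*Z_X\cdot E=0$. Also $\can_{X'}\cdot C\le\can_W\cdot E=-1$. By the Hodge index theorem, either $C^2<0$, or $Z_{X'}^2=0$ and $C$ is numerically proportional to $Z_{X'}$. In the first case $C$ is a $(-1)$-curve, contradicting minimality. In the second case $K$ is of elliptic type, so $\can_{X'}\cdot C=0$, again a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Class (1): fields of cubic type}
\label{sec:cubic}

A zero-free model stays zero-free when we blow up a point of $P$ or contract a curve. In particular, an elementary transformation of a zero-free $\FF_n$ at a point of $P$ gives a zero-free surface. The reduction to plane cubics below follows \cite[Proposition B]{DL}.

\begin{theorem}[Classification Problem]
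\label{thm:cubic}
The following are equivalent.
\begin{enumerate}
\item $K$ is of cubic type.
\item $K$ is isomorphic to a field listed in Theorem {\rm\ref{thm:class}(1)}.
\item $\fht(K)\le3$.
\item $\Gamma(K)=\Bbbk$.
\end{enumerate}
The only isomorphisms between different members of the list are $K_q\cong K_{-q}$.
\end{theorem}

\begin{proof}
Clearly (2) implies (3). If $\bff$ is a polynomial of degree at most $3$, then $\PP^2$ is zero-free. So Proposition \ref{pro:gamma} gives (3)$\Rightarrow$(4)$\Rightarrow$(1).

Assume (1). On a zero-free $\FF_n$ with $n\ge2$, the anticanonical divisor $P$ is not supported on the negative section. An elementary transformation at a point of $P$ off that section gives $\FF_{n-1}$. From $\FF_0$ an elementary transformation gives $\FF_1$, and $\FF_1$ contracts to $\PP^2$. So we may take $\PP^2$ as a zero-free model, and $P$ is a cubic.

If $P$ is smooth, put it in Weierstrass form. Then $\bff=c(y^2-x^3-ax-b)$, and a substitution $(x,y)\mapsto(\mu^2x,\mu^3y)$ makes $c=1$. Otherwise, move a point of multiplicity at least $2$ to $[0:1:0]$. Then $\bff=g(x)y+g_0(x)$ with $\deg g\le2$. If $g=0$, then $\{x,y/g_0\}=1$. If $g\ne0$, then $u:=\bff$ satisfies $K=\Bbbk(x,u)$ and $\{x,u\}=g(x)u$. The differential $dx/g$ has no zeros on $\PP^1$, so it equals $dx'$ or $dx'/(qx')$ for some generator $x'$ of $\Bbbk(x)$. Then $\{x'/u,u\}=1$ or $\{x',u\}=qx'u$. This proves (2).

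For $K\{y^2-x^3-ax-b\}$, Lemma \ref{lem:orders}(1) shows that the cubic $E$ is the only pole of $K$. So the pair $(E,\Res_E\omega)=(E,-dx/2y)$ is an invariant of $K$, and this pair determines $a$ and $b$. All poles of $\Kweyl$ and $K_q$ are rational. The isomorphisms among the latter fields are given by \cite[Corollaries 5.3, 5.4]{GL}.
\end{proof}

This also proves Theorem \ref{thm:conj}(1). The fields $\Kweyl$ and $K_q$ fail to have the Dixmier property \cite[Examples 1.5(1), 4.11]{GZ}. The remaining fields in this class behave differently.

\begin{proposition}[Dixmier and Automorphism Problems]
\label{pro:smoothcubic}
Let $K=K\{y^2-x^3-ax-b\}$ with $4a^3+27b^2\ne0$. Then $K$ has the Dixmier property, and $\Aut_{Poi}(K)$ is as in Theorem {\rm\ref{thm:aut}(2)}.
\end{proposition}

\begin{proof}
Let $E$ be the unique pole, $\theta=\Res_E\omega$, and $\phi$ a Poisson endomorphism. By Lemma \ref{lem:orders}(2), $E$ is the only divisor of $K$ above the pole of $\phi(K)$. We obtain a map $\psi:E\to E$ and an integer $e\ge1$ with
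$$[K:\phi(K)]=e\deg\psi\qquad\text{and}\qquad\theta=e\,\psi^*\theta.$$
A self-map of an elliptic curve multiplies $\theta$ by an algebraic integer. Hence $e=1$ and $\psi^*\theta=\theta$. So $\psi$ is a translation, and $\phi$ is surjective.

Conversely, let $\phi$ be a field automorphism that restricts to a translation of $E$. The forms $\omega$ and $\phi(\omega)$ have $E$ as their only pole, and they have the same residue there. Their difference is a regular two-form on $\PP^2$, hence zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Class (2): $K\{y^2-h(x)\}$}
\label{sec:conic}

\begin{lemma}
\label{lem:normal}
Let $K=\Bbbk(x,w)$ and write $\omega=dx\wedge\eta$, where $\eta$ is a differential on the projective line over $\Bbbk(x)$. Suppose that $\eta$ has no zeros. Then $\Gamma(K)\subseteq\Bbbk(x)$, and $K=\Bbbk(x,y)$ with $\{x,y\}=y^2-h$ for some $h\in\Bbbk(x)$. Moreover, $h=0$ if and only if $\eta$ has a double pole.
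\end{lemma}

\begin{proof}
By Proposition \ref{pro:gamma}, an element of $\Gamma(K)$ has no poles on this projective line, so it lies in $\Bbbk(x)$. The polar divisor of $\eta$ has degree $2$. Change $w$ so that $w=\infty$ is not a pole. Then $\eta=c\,dw/((w-b)^2-d)$ with $b,c,d\in\Bbbk(x)$, and we take $y=(w-b)/c$.
\end{proof}

\begin{lemma}
\label{lem:maps}
Let $h,h_1,h_2\in\Bbbk(x)^\times$, $\gamma\in\Bbbk(x)\setminus\Bbbk$, and $N\ge1$.
\begin{enumerate}
\item There is a Poisson embedding $\phi:K\{y^2-h_1\}\to K\{y^2-h_2\}$ with $\phi(x)=\gamma$ and $[\Bbbk(x,y):\Bbbk(x,\phi(y))]=N$ if and only if
\begin{equation}
\label{E4.2.1}\tag{E4.2.1}
N^2\,\gamma^*Q_{h_1}=Q_{h_2}.
\end{equation}
Such an embedding has degree $N\deg\gamma$, where $\deg\gamma=[\Bbbk(x):\Bbbk(\gamma)]$. When $N=1$, one can take $\phi(y)=\gamma'y$.
\item The Poisson automorphisms of $K\{y^2-h\}$ that fix $x$ form the group $T_h$, where the class of $a+bz$ acts by $y\mapsto(ay+bh)/(by+a)$.
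\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $Y=\phi(y)$. Then $\phi$ is Poisson exactly when
$$\frac{\gamma'\,dY}{Y^2-h_1(\gamma)}=\frac{dy}{y^2-h_2}$$
as differentials over $\Bbbk(x)$. Over an algebraic closure of $\Bbbk(x)$, view $Y$ as a self-map of $\PP^1$ of degree $N$. The equation forces each of the two points $\pm\sqrt{h_1(\gamma)}$ to have a single preimage, with ramification index $N$. Comparing residues gives $N\gamma'/\sqrt{h_1(\gamma)}=\pm1/\sqrt{h_2}$, which is \eqref{E4.2.1}.

Conversely, define $y_N$ by
$$\frac{y_N-\sqrt{h_2}}{y_N+\sqrt{h_2}}=\Bigl(\frac{y-\sqrt{h_2}}{y+\sqrt{h_2}}\Bigr)^N.$$
This element does not depend on the sign of the square root, so it lies in $\Bbbk(x,y)$. It defines a map of degree $N$, and $dy_N/(y_N^2-h_2)=N\,dy/(y^2-h_2)$. If \eqref{E4.2.1} holds, take $Y=N\gamma'y_N$.

(2) These automorphisms are the elements of $PGL_2(\Bbbk(x))$ that fix both of the points $\pm\sqrt h$.
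\end{proof}

In particular, we may replace $x$ by any generator of $\Bbbk(x)$, rewriting $Q_h$ in the new coordinate.

\begin{lemma}
\label{lem:conicgamma}
For $h\ne0$, the ring $\Gamma(K\{y^2-h\})$ consists of the functions in $\Bbbk(x)$ that are regular on $\PP^1$ away from the zeros of $Q_h$.
\end{lemma}

\begin{proof}
The ring lies in $\Bbbk(x)$ by Lemma \ref{lem:normal}. Consider a point of $\PP^1$, which we may take to be $x=0$. If $Q_h$ does not vanish there, then $h$ is regular at $0$ and the line $x=0$ has $\delta=1$. So all elements of the ring are regular at $0$.

Suppose that $Q_h$ vanishes at $0$ to order $n\ge1$. By Proposition \ref{pro:gamma}, it suffices to show that $\delta(E)\ge2$ whenever $\ord_Ex>0$. In $K(\sqrt h)$ we have
$$\omega=\frac{x}{2\sqrt h}\,\frac{dx}x\wedge\frac{du}u,\qquad u=\frac{y-\sqrt h}{y+\sqrt h}.$$
Take a divisor of $K(\sqrt h)$ above $E$, with ramification index $e$. Lemma \ref{lem:orders}(2) gives $e\,\delta(E)\ge e(1+\frac n2)\ord_Ex>e$, as required.
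\end{proof}

\begin{theorem}
\label{thm:conic}
The fields of conic type are exactly the $K\{y^2-h\}$ for which $h\neq0$ and $Q_h$ has a zero. For such fields the following hold.
\begin{enumerate}
\item {\rm(Embedding Problem)} $K\{y^2-h_1\}$ embeds in $K\{y^2-h_2\}$ if and only if \eqref{E4.2.1} holds for some nonconstant $\gamma$ and some $N\ge1$.
\item {\rm(Isomorphism Problem)} They are isomorphic if and only if $\gamma^*Q_{h_1}=Q_{h_2}$ for some $\gamma\in PGL_2(\Bbbk)$.
\item {\rm(Automorphism Problem)} Theorem {\rm\ref{thm:aut}(3)} holds.
\item {\rm(Dixmier Problem)} $K\{y^2-h\}$ fails to have the Dixmier property if and only if it is isomorphic to $K\{y^2-x^r\}$ for some $r\ge5$.
\end{enumerate}
\end{theorem}

\begin{proof}
On a minimal model of conic type, every horizontal component of $P$ meets $Z$, so it has multiplicity one. Thus Lemma \ref{lem:normal} applies, with $h\ne0$. The first assertion now follows from Lemma \ref{lem:conicgamma}, which also shows that $\Lambda=\Bbbk(x)$. By Proposition \ref{pro:funct}, every embedding sends $x$ into $\Bbbk(x)$. Lemma \ref{lem:maps} then gives (1), (2), and the semidirect product in (3).

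The divisor of $Q_h$ has degree $-4$, so it contains both a zero and a pole. Suppose its support has at least three points. Then its stabilizer in $PGL_2(\Bbbk)$ is finite. For an endomorphism, Proposition \ref{pro:funct} shows that $\deg\gamma=1$, and by \eqref{E4.2.1} $\gamma$ lies in this stabilizer. So $\gamma$ has finite order, which forces $N=1$.

Otherwise we may put the pole at $0$ and the zero at $\infty$, and rescale $x$ so that $h=x^r$ with $r\ge5$. Then $\Aut(\PP^1,Q_h)$ is cyclic of order $r-2$. Taking $\gamma=\mu x$ with $\mu^{r-2}=4$, and $N=2$, gives a non-surjective endomorphism.
\end{proof}

Since $K\{g(x)y\}\cong K\{y^2-g^2/4\}$, families (1) and (2) of \cite{GZ} consist of fields of cubic type and fields of conic type for which $h$ is the square of a polynomial.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Class (3): fields of elliptic type}
\label{sec:elliptic}

We use the following facts about a relatively minimal genus one fibration $X\to\PP^1$ on a rational surface; see \cite[Chapter V]{BHPV} and \cite[Chapter V]{CD}. Write $\Phi_p$ for the fiber over $p$.
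\begin{itemize}
\item The Euler numbers of the fibers add up to $12$.
\item If the $j$-invariant is constant, then a non-smooth fiber is either a multiple of a smooth curve, with Euler number $0$, or is not multiple and has Euler number $2$, $3$, $4$, $6$, $8$, $9$ or $10$.
\item If no fiber is multiple, then $\can_X\sim-\Phi_p$ and there is a section. The Euler number of $\Phi_p$ is then the order of the minimal discriminant at $p$.
\item The Jacobian surface is rational. Its Mordell--Weil group is finitely generated of rank at most $8$.
\end{itemize}

Let $H=H_n$ be one of the polynomials \eqref{E0.4.1}. Give $(x,y)$ the weights $(2,3)$, $(1,2)$, $(1,1)$, $(0,1)$ for $n=6,4,3,2$, and let $s_\mu$ be the corresponding scaling by $\mu\in\kx$. Then $H$ has weight $n$, and
\begin{equation}
\label{E5.0.1}\tag{E5.0.1}
s_\mu^*\Bigl(\frac{dx\wedge dy}{H^l}\Bigr)=\mu^{\,n-1-nl}\,\frac{dx\wedge dy}{H^l},\qquad n-1-nl\ne0 .
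\end{equation}

\begin{lemma}
\label{lem:H}
For $l\ne0,1$, the field $K\{H^l\}$ is of elliptic type and fails to have the Dixmier property. On the relatively minimal model of the fibration $t=H$, the form $dx\wedge dy$ has divisor $-\Phi_\infty$.
\end{lemma}

\begin{proof}
In each case the curve $H=t$ over $\Bbbk(t)$ has genus one and a rational point at infinity. Moreover, $dx\wedge dy=dt\wedge\eta$, where $\eta=-dx/H_y$ is a regular differential on this curve. Multiplication by $2$ on the curve has degree $4$, fixes $t$, and doubles $\eta$. By \eqref{E5.0.1}, composing it with a suitable $s_\mu$ gives a Poisson endomorphism of $K\{H^l\}$ of degree $4$.

Let $X$ be the relatively minimal model. The divisor of $dx\wedge dy$ on $X$ is contained in fibers, is invariant under scaling, and is linearly equivalent to $-\Phi_0$. So it equals $m\Phi_0-(m+1)\Phi_\infty$ for some $m\in\ZZ$. For $l\ne m,m+1$, the form $t^{-l}dx\wedge dy$ has a zero, and $X$ is a minimal model of elliptic type. But $K\{1\}$ and $K\{H\}$ are of cubic type. Indeed, $H_6$ and $H_3$ have degree $3$, Lemma \ref{lem:conicgamma} applies to $H_4$, and for $H_2$ we have $\{x,y^{-1}\}\in\Bbbk(x)$. Hence $m=0$.
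\end{proof}

Now let $K$ be any field of elliptic type, with minimal model $X\to\PP^1$ and $\Lambda(K)=\Bbbk(t)$. Then $\omega=dt\wedge\eta$, where $\eta$ is a regular differential on the generic fiber. Let $S$ be the finite set of $p\in\PP^1$ such that $\Phi_p$ is not smooth or is contained in the support of $\Div\omega$. Since $Z$ and $P$ are nonzero, $|S|\ge2$.

\begin{lemma}
\label{lem:S}
\leavevmode
\begin{enumerate}
\item Every Poisson endomorphism of $K$ induces an automorphism $\gamma$ of $\PP^1$ with $\gamma(S)=S$.
\item If $|S|=2$, then $K\cong K\{H^l\}$ for some $H$ in \eqref{E0.4.1} and some $l\ne0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The automorphism $\gamma$ is given by Proposition \ref{pro:funct}. Let $p\notin S$. The generic fiber has a point over the completion of $\Bbbk(t)$ at $p$, and its image is a point over the completion at $\gamma(p)$. With these points as origins, the endomorphism gives an isogeny between the two resulting elliptic curves. Good reduction is invariant under isogeny \cite[Corollary VII.7.2]{Si}, and an isogeny extends to a finite morphism of the smooth models. So $\Phi_{\gamma(p)}$ is smooth and is the image of $\Phi_p$. As $\delta(\Phi_p)=1$, Lemma \ref{lem:orders}(2) gives $\delta(\Phi_{\gamma(p)})=1$. Thus $\gamma(p)\notin S$. Hence $\gamma^{-1}(S)\subseteq S$, and equality holds because $S$ is finite.

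(2) We may assume that $S=\{0,\infty\}$. The $j$-invariant is constant, since over $\CC$ the period map from the universal cover of $\CC^\times$ to the upper half plane is constant. The Euler numbers of $\Phi_0$ and $\Phi_\infty$ add up to $12$, so neither is $0$. Hence there is no multiple fiber, and there is a section. Replacing $t$ by $t^{-1}$ if needed, we may assume that $\Phi_0$ has Euler number $r\in\{2,3,4,6\}$.

Take a minimal Weierstrass equation $w^2=v^3+a(t)v+b(t)$ over $\Bbbk[t]$. Its discriminant is a scalar multiple of $t^r$. So are $a^3$ and $b^2$, because $j$ is constant. After rescaling $t$, we are in one of the following cases, where the indicated substitutions are birational:
$$
\begin{array}{c|l|l|l}
r&w^2=&(v,w)=&t=\\ \hline
2&v^3+t&(x,\ y)&y^2-x^3\\
3&v^3-4tv&(2(x^2+y),\ 4x(x^2+y))&y^2-x^4\\
4&v^3+t^2/4&(-xy,\ x^2y-t/2)&xy(x+y)\\
6&v^3+a_0t^2v+b_0t^3&(tx,\ t^2/y)&(x^3+a_0x+b_0)y^2
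\end{array}
$$
In the last row the cubic has distinct roots, so an affine change of $x$ and a rescaling of $y$ give $t=H_2$. Thus $K=\Bbbk(x,y)$ and $t=H$. Now $\omega=g(t)\,dx\wedge dy$ for some $g\in\Bbbk(t)$. By Lemma \ref{lem:H}, $g$ has no zeros or poles outside $S$, so $g=ct^{-l}$. By \eqref{E5.0.1} we may take $c=1$, and $l\ne0,1$ because $Z\neq0$.
\end{proof}

\begin{theorem}[Dixmier and Automorphism Problems]
\label{thm:elliptic}
A field $K$ of elliptic type has the Dixmier property unless it is one of the fields in Theorem {\rm\ref{thm:dix}(3)}. Its automorphism group is as in Theorem {\rm\ref{thm:aut}(4)}.
\end{theorem}

\begin{proof}
A Poisson endomorphism that fixes $t$ is a self-map of the generic fiber preserving $\eta$. It induces the identity on the Jacobian, so it is a translation by an element of the Mordell--Weil group. Conversely, all such translations are Poisson automorphisms.

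If $|S|\ge3$, then the stabilizer of $S$ in $PGL_2(\Bbbk)$ is finite. By Lemma \ref{lem:S}(1), some power of any endomorphism is a translation, and both assertions follow.

If $|S|=2$, then $K=K\{H^l\}$, and it remains to bound the action of $\Aut_{Poi}(K)$ on the base. An automorphism preserves $Z$ and $P$, so it sends $t$ to $\mu^{-n}t$ for some $\mu\in\kx$. Composing with $s_\mu$ gives an automorphism of the generic fiber that multiplies $\eta$ by $\mu^{n-1-nl}$. This scalar is a twelfth root of unity, which leaves finitely many values of $\mu$.
\end{proof}

\begin{example}
The curve $y^2=x^3+t$ has trivial Mordell--Weil group. So $K\{(y^2-x^3)^2\}$ has a finite automorphism group but fails to have the Dixmier property; compare \cite[Question 8.7(1)]{GZ}.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Class (4): fields of general type}
\label{sec:general}

This class contains every $K\{\bff\}$ with $\Gamma=\Bbbk[x,y]$, and hence the fields of \cite[Lemmas 6.2, 7.2]{GZ}. It also contains $K\{\bff\}$ whenever the polynomial $\bff$ defines a smooth projective curve of degree $d\ge4$. In that case $\PP^2$ is the minimal model, and $Z$ is $d-3$ times the line at infinity.

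\begin{theorem}[Dixmier and Automorphism Problems]
\label{thm:general}
A field $K$ of general type has the Dixmier property, and $\Aut_{Poi}(K)$ is finite.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{pro:funct}, since $\Lambda(K)=K$.

Choose $m$ such that $R_m(K)$ generates the field $K$. It maps a good model birationally onto a surface $Y$ in a projective space. Every Poisson automorphism preserves $R_m(K)$. So $\Aut_{Poi}(K)$ is the stabilizer of $\omega$ in the group of projective transformations of $Y$, and it is a linear algebraic group.

If this group is infinite, it contains a copy of $\mathbb G_a$ or $\mathbb G_m$. By Rosenlicht's cross-section theorem \cite{Ro} and L\"uroth's theorem, $K=\Bbbk(t,u)$, where $t$ is invariant and the subgroup acts on $u$ by translation or by scaling. The invariance of $\omega$ gives $\omega=g(t)\,dt\wedge du$ or $\omega=g(t)\,dt\wedge du/u$. Then $\Gamma(K)\subseteq\Bbbk(t)$ by Lemma \ref{lem:normal}, a contradiction.
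\end{proof}

The proofs of Theorems \ref{thm:class}, \ref{thm:dix} and \ref{thm:aut}(2)--(5) are now complete.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The automorphism problem for $\Kweyl$}
\label{sec:weyl}

In this section $K=\Kweyl$ and $G=\Aut_{Poi}(K)$. Let $J$ be the stabilizer of the subfield $\Bbbk(x)$ in $G$. Solving $\{\gamma(x),Y\}=1$ for $Y$ shows that $J$ consists of the maps displayed in Theorem \ref{thm:aut}(1). Let $G_0$ be the subgroup generated by $J$ and $(x,y)\mapsto(y,-x)$.

We use two restrictions on presentations of $K$. First, $K$ has no pole of genus one. Second, $K$ has no flag of degree $2$ with nondegenerate quadratic part, because such a flag defines some $K_q$ by \cite[Corollary 1.2(2)]{GZ}.

\subsection{Generators}

A \emph{ruling} of $K$ is the function field of the base of a $\PP^1$-bundle structure on a zero-free model $\FF_n$. Two rulings are \emph{adjacent} if they come from the two projections of a zero-free model $\PP^1\times\PP^1$.

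\begin{lemma}
\label{lem:connect}
Any two rulings $F$, $F'$ are joined by a chain of adjacent rulings.
\end{lemma}

\begin{proof}
Let $Y$ be a zero-free Hirzebruch surface defining $F$, with fiber $\Phi$. Let $M$ be a general member of the pencil on $Y$ defined by $F'$. The number $d=d(F,F'):=M\cdot\Phi$ is $0$ if $F=F'$, and is $[K:FF']$ otherwise. Assume that $d>0$. It suffices to find a ruling $F_1$ adjacent to $F$ with $d(F_1,F')<d$.

Every base point $p\in Y$ of the pencil lies on $P_Y$. Indeed, some divisor centered at $p$ dominates the base of the pencil. This divisor is a curve on a zero-free model defining $F'$, so it has $\delta\le1$, and Lemma \ref{lem:orders}(1) applies.

Hence an elementary transformation at a base point gives another zero-free surface defining $F$. If the point has multiplicity $m>d/2$, the transformation lowers $M^2$ by $m^2-(d-m)^2>0$. Since $M^2\ge0$, we may assume that the multiplicities $m_1,m_2,\dots$ of all base points, including infinitely near ones, are at most $d/2$. The pencil has rational general member, so
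$$M^2=\sum m_i^2,\qquad -\can_Y\cdot M=2+\sum m_i .$$
Write $M\equiv-\frac d2\can_Y+b\Phi$. Intersecting with $M$ gives $\sum m_i^2=d+\frac d2\sum m_i+bd$, so $b<0$. Let $Y=\FF_n$, and let $\sigma$ be a section with $\sigma^2=-n$. Then
$$0\le m_0:=M\cdot\sigma=\tfrac d2(2-n)+b,$$
and therefore $n\le1$. If $n=0$, then $m_0<d$, and the other projection gives $F_1$.

If $n=1$, contract $\sigma$. We get a pencil of plane curves of degree $D=d+m_0>3m_0$, with $D^2=\sum_{i\ge0}m_i^2$ and $3D-2=\sum_{i\ge0}m_i$. If every $m_i$ were at most $m_0$, we would have $D^2\le3m_0D<D^2$. So some base point $p\in Y$ has multiplicity $m>m_0$, and $p\notin\sigma$ because $M\cdot\sigma=m_0$. The elementary transformation at $p$ gives a zero-free $\PP^1\times\PP^1$. Its second ruling $F_1$ comes from the lines through $p$, and $d(F_1,F')=D-m<d$.
\end{proof}

Call a pair $(t,w)$ with $K=\Bbbk(t,w)$ an \emph{additive}, \emph{multiplicative} or \emph{twisted frame} for the subfield $\Bbbk(t)$ if
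$$\{t,w\}=1,\qquad\{t,w\}=w,\qquad\text{or}\qquad\{t,w\}=w^2-t,$$
respectively. In these cases the differential $\omega/dt$ over $\Bbbk(t)$ has a double pole, two rational poles, or two conjugate poles. So a given subfield has frames of at most one kind.

\begin{lemma}
\label{lem:frames}
Every ruling has a frame of one of these three kinds.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:normal}, the ruling is $\Bbbk(t)$, where $K=\Bbbk(t,w)$ and $\{t,w\}=w^2-h(t)$. If $h=0$, then $(t,-1/w)$ is additive. Otherwise $Q_h$ has no zeros, by Lemma \ref{lem:conicgamma}, so its polar divisor has degree $4$. Move a pole of highest order $i$ to $t=\infty$. Then $h$ is a polynomial of degree $4-i$. If $i=1$, then $h$ is squarefree and $K$ has a pole of genus one. If $i=2$, the flag has nondegenerate quadratic part. Both are impossible. So after an affine change of $t$ we have $h=t$ or $h=\frac14$. In the latter case $\bigl(t,\frac{2w-1}{2w+1}\bigr)$ is multiplicative.
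\end{proof}

To each subfield $\Bbbk(t)$ having a frame we attach a coset $[t]\in G/G_0$, as follows.
\begin{enumerate}
\item[(a)] An additive frame is $(t,w)=(gx,gy)$ for a unique $g\in G$. Put $[t]:=gG_0$.
\item[(b)] If $(t,w)$ is multiplicative, then $(w,-t/w)$ is additive. Put $[t]:=[w]$.
\item[(c)] If $(t,w)$ is twisted, then $(w,w^2-t)$ is multiplicative. Put $[t]:=[w]$.
\end{enumerate}

\begin{lemma}
\label{lem:welldef}
The coset $[t]$ depends only on the subfield $\Bbbk(t)$. For a frame $(t,w)$ of any kind, $[t]=[w]$.
\end{lemma}

\begin{proof}
(a) The coset is well defined because $J\subseteq G_0$. We have $[t]=[w]$ because $G_0$ contains $(x,y)\mapsto(y,-x)$.

(b) The second entry of any other multiplicative frame for $\Bbbk(t)$ has the form $r(t)w^{\pm1}$, since its zero and pole over $\Bbbk(t)$ are the poles of $\omega/dt$. Inverting $w$ or multiplying it by a scalar does not change $\Bbbk(w)$. All the pairs $(t,r(t)w)$ are multiplicative frames. By factoring $r$, it therefore suffices to prove that $[w]=[(t-c)w]$ for $c\in\Bbbk$. This holds by (a), because $(w^{-1},(t-c)w)$ is an additive frame.

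(c) Let $(t',w')$ be another twisted frame for $\Bbbk(t)$. Lemma \ref{lem:maps}(1) gives $(dt')^2/t'=(dt)^2/t$, so $t'=t$. By Lemma \ref{lem:maps}(2), $w'$ is obtained from $w$ by an element of $\Bbbk(\sqrt t)^\times/\Bbbk(t)^\times$. This group is generated by the classes of $a+\sqrt t$ with $a\in\Bbbk$. So we may assume that $w'=(aw+t)/(w+a)$. Then
$$v:=w-w'=\frac{w^2-t}{w+a}=\frac{w'^2-t}{a-w'}.$$
Thus $(w,v)$ and $(w',v)$ are both multiplicative frames, and $[w]=[v]=[w']$ by (b).
\end{proof}

\begin{lemma}
\label{lem:adjacent}
If $\Bbbk(s)$ and $\Bbbk(t)$ are adjacent rulings, then $[s]=[t]$.
\end{lemma}

\begin{proof}
The polar divisor on $\PP^1\times\PP^1$ has bidegree $(2,2)$. It is not smooth, since $K$ has no pole of genus one. Choose $s$ and $t$ so that it has multiplicity at least $2$ at $(\infty,\infty)$. Then $\{s,t\}$ is a polynomial of total degree at most $2$, and its quadratic part is degenerate. An affine change of variables gives generators $u,v$ such that either
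$$\{u,v\}=g(u)\ \text{ with }\deg g\le2,\qquad\text{or}\qquad\{v,u\}=u^2-v.$$
Each of $\Bbbk(s)$ and $\Bbbk(t)$ is $\Bbbk(u)$ or some $\Bbbk(v-2cu)$ with $c\in\Bbbk$. So it suffices to prove that $[\ell]=[u]$ for $\ell=v-2cu$.

In the first case $\{u,\ell\}=g(u)$. As in the proof of Theorem \ref{thm:cubic}, $\Bbbk(u)$ has a generator $u'$ with $\{u',\ell\}=1$ or $\{u',\ell\}=qu'$. Then $(u',\ell)$ is additive or $(-\ell/q,u')$ is multiplicative. In the second case $(\ell+c^2,u-c)$ is twisted. Lemma \ref{lem:welldef} gives $[\ell]=[u]$ in all cases.
\end{proof}

\begin{theorem}[Automorphism Problem]
\label{thm:generators}
$G=G_0$.
\end{theorem}

\begin{proof}
For $g\in G$, both $\Bbbk(x)$ and $\Bbbk(gx)$ are rulings. By Lemmas \ref{lem:connect} and \ref{lem:adjacent}, $gG_0=[gx]=[x]=G_0$.
\end{proof}

\subsection{The amalgamated product}

Let $\PP^2$ be the model with affine coordinates $x,y$, and let $L$ be its line at infinity. Let $\Sigma$ be the exceptional divisor of the blowup of $p=[0:1:0]\in L$. Then $\ord_L=-\deg$ and $\ord_\Sigma=-\deg_y$. So the groups $A$ and $B$ of Theorem \ref{thm:aut}(1) are the stabilizers of $L$ and $\Sigma$ in $G$.

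Any two zero-free models $X$, $X'$ are dominated by a third. To see this, resolve $X\dashrightarrow X'$ with the fewest blowups. Over each center there lies a curve that is not contracted in $X'$ and so has $\delta\le1$. By Lemma \ref{lem:orders}(1), every center lies on the polar divisor, and no zeros are created.

Let $\calW$ be the set of zero-free models that dominate some $G$-translate of $\PP^2$. By induction on the number of blowups, the poles on any $W\in\calW$ have simple normal crossings and their dual graph is a tree. Indeed, there are two kinds of blowup.
\begin{enumerate}
\item[(i)] Blowing up the crossing of two poles $E$, $E'$ subdivides an edge. The new vertex has $\delta=\delta(E)+\delta(E')$.
\item[(ii)] Blowing up a point on just one pole $E$ gives a curve with $\delta=\delta(E)+1$. This curve is a new leaf or is not a pole.
\end{enumerate}
For distinct poles $E$, $E'$ on $W$, let $\dir_E(E')\in E$ be the point where $E$ meets the next vertex on the path from $E$ to $E'$. Operations (i) and (ii) do not change this point. So it is independent of $W\in\calW$, and $\dir_{gE}(gE')=g\dir_E(E')$ for $g\in G$. A pole $E$ lies strictly between $E'$ and $E''$ exactly when $\dir_E(E')\ne\dir_E(E'')$.

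Suppose that $W$ dominates $\PP^2$ and contains $\Sigma$. The path from $L$ to $\Sigma$ arises from one edge by operations (i). So its vertices are monomial valuations with $\ord(x)=-m$ and $\ord(y)=-n$, where $0\le m\le n$ are coprime, and
\begin{equation}
\label{E7.5.1}\tag{E7.5.1}
\delta=-(m+n).
\end{equation}
The path runs from $(1,1)$ to $(0,1)$. Consecutive vertices $(m,n)$, $(m',n')$ satisfy $mn'-m'n=1$, and the sum of the two neighbors of an interior vertex is a multiple of that vertex. Note that $L$ is the only vertex on the path with $\delta=-2$, and $\Sigma$ is the only one with $\delta=-1$.

\begin{lemma}
\label{lem:pingpong}
\leavevmode
\begin{enumerate}
\item If $\beta\in B\setminus A$, then $\dir_L(\beta L)=p$.
\item If $\alpha\in A\setminus B$, then $\alpha p\ne p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $L$ lies strictly between $\Sigma$ and $\beta L$. Then $\beta^{-1}L$ lies strictly between $\Sigma$ and $L$, which is impossible since $\delta(\beta^{-1}L)=-2$.

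(2) Suppose $\alpha p=p$. Work on a model in $\calW$ that dominates $\PP^2$ and $\alpha\PP^2$ and contains $\Sigma$ and $\alpha\Sigma$. The description above applies to the paths from $L$ to $\Sigma$ and from $L$ to $\alpha\Sigma$. These paths have the same first edge. Neither contains the endpoint of the other, since each has only one vertex with $\delta=-1$. So they separate at a common interior vertex $E$.

Let $E_-$ be the predecessor of $E$, and let $E_+$, $E_+'$ be its successors toward $\Sigma$ and $\alpha\Sigma$. The description of the two paths gives
$$\delta(E_+)\equiv-\delta(E_-)\equiv\delta(E_+')\pmod{\delta(E)}.$$
In the sequence of blowups starting from $\PP^2$, the curve $E$ was created by (i). At that stage it met only two poles, in the directions of $L$ and $\Sigma$. So $E_+'$ arises from one blowup of kind (ii) on $E$, followed by blowups of kind (i) on $E$. Hence $\delta(E_+')\equiv1\pmod{\delta(E)}$.

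Write $E=(m,n)$ and $E_+=(m',n')$. By \eqref{E7.5.1}, we have shown that $m'+n'\equiv-1\pmod{m+n}$. On the other hand, $mn'-m'n=1$ gives $m(m'+n')\equiv1\pmod{m+n}$. So $m+n$ divides $m+1$. This is impossible, because an interior vertex has $n>m\ge1$.
\end{proof}

\begin{theorem}
\label{thm:amalgam}
$G=A*_{A\cap B}B$.
\end{theorem}

\begin{proof}
The map $(x,y)\mapsto(y,-x)$ lies in $A$, and $J\subseteq B$. So $A$ and $B$ generate $G$ by Theorem \ref{thm:generators}. It remains to show that no product
$$\beta_1\alpha_1\beta_2\cdots\alpha_{k-1}\beta_k\qquad(k\ge1,\ \alpha_i\in A\setminus B,\ \beta_i\in B\setminus A)$$
lies in $A$. Put $g_i=\beta_1\alpha_1\cdots\alpha_{i-1}\beta_i$, $L_i=g_iL$, and $L_0=L$. Consecutive $L_i$ are distinct. For $1\le i<k$ we have $L_{i-1}=g_i\beta_i^{-1}L$ and $L_{i+1}=g_i\alpha_i\beta_{i+1}L$. By Lemma \ref{lem:pingpong},
$$\dir_{L_i}(L_{i-1})=g_ip\ne g_i\alpha_ip=\dir_{L_i}(L_{i+1}).$$
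So in the tree of a model containing all the $L_i$, the paths joining $L_0,L_1,\dots,L_k$ fit together without backtracking. Hence $L_k\ne L$, that is, $g_k\notin A$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subfields and flag height}
\label{sec:sub}

The Sklyanin Poisson field of \cite[Conjecture 0.11]{GZ} is the function field of the surface $x^3+y^3+z^3+\lambda xyz=1$, where $\lambda^3\ne-27$, with its Jacobian bracket. The projective closure is a smooth cubic surface on which $\omega$ has no zeros. So this field is of cubic type, as are $\Kweyl$ and $K_q$. The next result therefore proves Theorem \ref{thm:conj}(2).

\begin{theorem}
\label{thm:minimalfield}
The field $K=K\{y^3-x^4+x\}$ is of general type and has no proper Poisson subfield of transcendence degree $2$.
\end{theorem}

\begin{proof}
The projective quartic $C$ defined by $y^3=x^4-x$ is smooth. Hence $\PP^2$ is the minimal model, $Z$ is a line, and $\vol(K)=1$. The residue $\theta=\Res_C\omega=-dx/3y^2$ is a nonzero regular differential on $C$.

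Let $K'\subseteq K$ be a Poisson subfield of transcendence degree $2$. By Lemma \ref{lem:orders}(2), there are a pole $C'$ of $K'$, a finite map $\psi:C\to C'$, and a differential $\theta'$ on $C'$ with $\theta=\psi^*\theta'$. The differential $\theta'$ is regular because $\theta$ is.

We claim that $\psi$ is an isomorphism. All these data are defined over a finitely generated field, so we may check this over $\CC$. Let $\zeta$ be a primitive ninth root of unity. The automorphism $(x,y)\mapsto(\zeta^3x,\zeta y)$ of $C$ multiplies $\theta$ by $\zeta$. So the $\QQ$-span of the periods of $\theta$ is a nonzero vector space over $\QQ(\zeta)$, and its dimension over $\QQ$ is at least $6$. Every period of $\theta$ is a period of $\theta'$, so $C'$ has genus at least $3$. The claim follows from the Riemann--Hurwitz formula.

Thus $K'$ has a pole that is a non-hyperelliptic curve of genus $3$, and this pole appears on every model of $K'$. For cubic and elliptic type all poles have genus at most $1$. For conic type a pole of positive genus is a double cover of $\PP^1$. So $K'$ is of general type, and $\vol(K')\ge1$. Proposition \ref{pro:funct} now gives $[K:K']=1$.
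\end{proof}

Recall from \cite[Definition 0.6]{GZ} that $K$ is \emph{height hereditary} if $\fht(K')\le\fht(K)$ for all subfields $K'=K\{\bfg\}$ of $K$. It is \emph{height cohereditary} if $\fht(K')\ge\fht(K)$ for all fields $K'=K\{\bfg\}$ containing $K$. It is left open there whether $\Kweyl$ and $K_q$ are height hereditary.

\begin{corollary}
Every field of cubic type is height hereditary. Every Poisson subfield of $\Kweyl$ of transcendence degree $2$ is isomorphic to $\Kweyl$.
\end{corollary}

\begin{proof}
Let $K'\subseteq K$, with $K$ of cubic type. By Proposition \ref{pro:funct}, $K'$ is of cubic type. The three kinds of field in Theorem \ref{thm:class}(1) have flag heights $0$, $2$ and $3$. If $K'$ has a pole of genus one, then $K$ has a pole of positive genus by Lemma \ref{lem:orders}(2). Finally, no $K_q$ embeds in $\Kweyl$ \cite[Proposition 4.10(6)]{GZ}.
\end{proof}

In general both properties can fail. The following example proves Theorem \ref{thm:conj}(3).

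\begin{example}
Let $K=K\{(x^5+y^5+1)/(y^2-x)\}$. On $\PP^2$, the divisor $Z$ is the conic $y^2=x$ and $P$ is a smooth quintic. So $\PP^2$ is good, and by Proposition \ref{pro:gamma},
$$\frac{x^2}{y^2-x},\quad\frac{y^2}{y^2-x},\quad\frac1{y^2-x}\ \in\ \Gamma(K).$$
Suppose that $K=\Bbbk(u,v)$ with $\{u,v\}\in\Bbbk[u,v]$. The same proposition gives $\Gamma(K)\subseteq\Bbbk[u,v]$. Write $x=a/c$ and $y=b/c$, where $a,b,c\in\Bbbk[u,v]$ have no common factor. Then $b^2-ac$ divides $a^2$, $b^2$ and $c^2$, so it is a scalar. This makes $y^2-x=(b^2-ac)/c^2$ a square in $\Bbbk(x,y)$, which is false. Hence $\fht(K)=\infty$.

Now let $u,v$ be new variables, and embed $K$ in $\Bbbk(u,v)$ by
$$x=\frac{v(2+uv)}u,\qquad y=\frac{1+uv}u .$$
Then $y^2-x=u^{-2}$ and $dx\wedge dy=2u^{-3}du\wedge dv$. So $\omega=du\wedge dv/\bfg$, where
$$\bfg=\tfrac12\bigl(v^5(2+uv)^5+(1+uv)^5+u^5\bigr).$$
Thus $K$ is a Poisson subfield of $K\{\bfg\}$, and $\fht(K\{\bfg\})\le15$. The field $K$ is not height cohereditary, and $K\{\bfg\}$ is not height hereditary.
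\end{example}

We close with three questions that are not settled here.

\begin{questions}
\leavevmode
\begin{enumerate}
\item Is there an effective criterion for embeddings between arbitrary fields $K\{\bff\}$, extending Theorem \ref{thm:conic}(1)?
\item Which minimal models $(X,\omega)$ correspond to fields of finite flag height?
\item What replaces the list in Theorem \ref{thm:dix} when $\Bbbk$ is not algebraically closed?
\end{enumerate}
\end{questions}

\end{document}
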